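\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin=3.5cm,inner=3cm,outer=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\model}{\textsc{Model}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}

\title[Sublinear multi-type preferential attachment: a short proof]{A short proof of convergence for sublinear multi-type preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

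\begin{document}

\maketitle

\begin{abstract}
We study two models of growing graphs with two communities. Each new node links to an existing node $v$ with a probability that depends on both of their communities and is proportional to $\deg(v)^\gamma$. Ben-Hamou, Broutin and Cazaux showed that the empirical distribution of degrees and types converges almost surely when $\gamma$ is small enough. We give a short self-contained proof, valid for all $\gamma\le 1/2$ whatever the other parameters. We first bound the tails of the degree distribution in terms of the lower and upper limits of the normalized weights of the communities. A scaling inequality then forces these limits to coincide. In the first model, which contains the one-community case, a separate short argument covers every $\gamma\in[0,1]$.
\end{abstract}

\section{Introduction}

\subsection{Setting and main results}

We consider the two random graph models of Ben-Hamou, Broutin and Cazaux~\cite{BBC}, in which every node belongs to one of two \emph{communities}, or \emph{types}, $A$ and $B$. The type that is not $\Lambda$ is written $\oL$, and $\deg_n$ is the degree in the graph $G_n$ obtained after $n$ steps.

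\begin{definition}[\model\ $1$ and \model\ $2$]
Fix $p_A,p_B,q_A,q_B,\gamma\in[0,1]$ with $p_A+p_B=1$, and a connected graph $G_0$ on $n_0\ge2$ typed nodes. At step $n+1$, a new node arrives. Independently of the past, it has type $\Lambda$ with probability $p_\Lambda$. It is then joined to one node $v$ of $G_n$, drawn as follows.
\begin{enumerate}
\item[(i)] In \model\ $1$, the community of $v$ is $\Lambda$ with probability $1-q_\Lambda$ and $\oL$ with probability $q_\Lambda$. Within that community, $v$ is drawn proportionally to $\deg_n(v)^\gamma$.
\item[(ii)] In \model\ $2$, $v$ is drawn among all nodes, with weight $(1-q_\Lambda)\deg_n(v)^\gamma$ if its type is $\Lambda$ and weight $q_\Lambda\deg_n(v)^\gamma$ if its type is $\oL$.
\end{enumerate}
\end{definition}

We only assume that the rule makes sense, meaning that it never asks for a draw from a set of total weight zero. This is automatic if $G_0$ contains both types. For $k\in\N^*=\{1,2,\dots\}$, let $m_n(k,\Lambda)$ be the number of nodes of $G_n$ with degree $k$ and type $\Lambda$.

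The limits are built from a one-parameter family of laws. For $a\ge0$, let $Z_a$ be a random positive integer with tails
\begin{equation}\label{eq:tails}
t_a(k):=\P(Z_a\ge k)=\prod_{j=1}^{k-1}\frac{aj^\gamma}{1+aj^\gamma}\,,\qquad k\ge1\,,
\end{equation}
and let $\mu_a$ be its law. The product tends to $0$ because $\sum_j(1+aj^\gamma)^{-1}=\infty$, so $\mu_a$ is a probability measure on $\N^*$.

\begin{theorem}[Limiting degree distribution in both models]\label{th:main}
Let $\gamma\in[0,\frac12]$, and let the other parameters be arbitrary. In each of the two models, there are constants $a_A^\star,a_B^\star\ge0$, not depending on $G_0$, such that the probability measure $\mu^\star(k,\Lambda)=p_\Lambda\,\mu_{a^\star_\Lambda}(k)$ satisfies
\begin{equation}\label{eq:main}
\left\|\frac{m_n}{n_0+n}-\mu^\star\right\|_{\mathrm{TV}}\,\xrightarrow[n\to\infty]{\mathrm{a.s.}}\,0\,.
\end{equation}
\end{theorem}

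In \model\ $1$, each new edge points to community $\Lambda$ with probability
\[
r_\Lambda:=p_\Lambda(1-q_\Lambda)+p_{\oL}\,q_{\oL}\,,
\]
whatever the current graph. This allows us to remove the restriction on $\gamma$.

\begin{theorem}[Limiting degree distribution in \model\ $1$]\label{th:model1}
In \model\ $1$, the conclusion of Theorem~\ref{th:main} holds for every $\gamma\in[0,1]$. If $p_\Lambda>0$, then $a^\star_\Lambda$ is the unique solution of $\E[Z_a]=1+r_\Lambda/p_\Lambda$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains the main result of~\cite{BBC} (their Theorem~1), which gives convergence for $\gamma$ below a threshold $\gamma_0$ that depends on the parameters. Their argument requires $\gamma\le\frac12$, together with $3^\gamma-2^\gamma\le\min(p_A,p_B)$ and a further implicit inequality. In the symmetric case they obtain $\gamma_0=\frac17$. For $p_A=1$ and $q_A=0$, Theorem~\ref{th:model1} gives their one-community result (their Theorem~2) without its condition on $\gamma$. They conjecture convergence for all $\gamma\in[0,1]$. Theorem~\ref{th:model1} confirms this for \model\ $1$. We do not settle \model\ $2$ with $\frac12<\gamma<1$.
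\end{remark}

\subsection{Related work}

Preferential attachment was popularized by Barab\'asi and Albert~\cite{BA}, and the degree distribution for $\gamma=1$ was established in~\cite{BRST}. For one community and $\gamma<1$, the law~\eqref{eq:tails} was found by Krapivsky, Redner and Leyvraz~\cite{KRL}. Rudas, T\'oth and Valk\'o~\cite{RTV} proved convergence to it by embedding the tree in a general branching process and applying the limit theory of Nerman~\cite{Nerman}. Choi, Sethuraman and Venkataramani~\cite{CSV} treated more general single-type graph and urn schemes, using fluid limits and positive semigroups. A community of \model\ $1$, viewed on its own, has the same fluid equations as their schemes, so the limit in Theorem~\ref{th:model1} already appears in their work.

With several communities, the cases $\gamma\in\{0,1\}$ were analyzed by Jordan~\cite{Jordan}, by Bhamidi, Fan, Fraiman and Nobel~\cite{BFFN}, and by Antunes, Banerjee, Bhamidi and Pipiras~\cite{ABBP}. In those cases the total weights of the communities evolve autonomously, whereas for $0<\gamma<1$ their evolution involves the whole degree sequence. The proof in~\cite{BBC} therefore goes through an infinite-dimensional stochastic approximation. The limiting equation is then rewritten as the law of a non-linear Markov process, shown to be well posed, and shown to converge by a coupling.

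The closest precedent for our method is the work of Dereich and Ortgiese~\cite{DO} on linear preferential attachment with fitness. They prove that the random normalization converges by feeding asymptotic bounds on it back into a stochastic approximation, and we use the same idea. Three other ingredients are classical. Lemma~\ref{lem:drift} is a variant of~\cite[Lemma~2.6]{Pemantle}. The ratio argument in Proposition~\ref{prop:fixed} comes from the theory of concave and mixed monotone operators~\cite{Kras,GL}. The function $h$ of Section~\ref{sec:model1} is the reproductive value of branching process theory (see~\cite{Nerman}). What makes these tools apply to the multi-type sublinear model is the monotonicity of the degree \emph{tails} (Lemma~\ref{lem:compare}), combined with a scaling inequality (Lemma~\ref{lem:scaling}). The only outside results used in the proofs are textbook ones, such as the Azuma--Hoeffding inequality and Scheff\'e's lemma.

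\subsection{Proof strategy and outline of the paper}\label{sec:strategy}

Let $\cF_n$ be the $\sigma$-field generated by the first $n$ steps, and let $D_n=(D_n(A),D_n(B))$ be the vector of weights
\[
D_n(\Lambda):=\sum_{k\ge1}k^\gamma\,m_n(k,\Lambda)\,.
\]
Given $\cF_n$, a node $v$ of type $\Lambda$ receives the next edge with probability $\deg_n(v)^\gamma\,\phi_\Lambda(D_n)$, where
\begin{align*}
\phi_\Lambda(x)&=\frac{r_\Lambda}{x_\Lambda}&&\text{in \model\ $1$,}\\
\phi_\Lambda(x)&=\frac{p_\Lambda(1-q_\Lambda)}{(1-q_\Lambda)x_\Lambda+q_\Lambda x_{\oL}}+\frac{p_{\oL}\,q_{\oL}}{q_{\oL}\,x_\Lambda+(1-q_{\oL})x_{\oL}}&&\text{in \model\ $2$.}
\end{align*}
A fraction with numerator zero is read as zero. The proof of Theorem~\ref{th:main} uses only the following property, which is visible on both formulas:
\begin{enumerate}
\item[(P)] on $\{x\in\R_+^2:x_\Lambda>0\}$, the function $\phi_\Lambda$ is continuous, non-increasing in each coordinate, and satisfies $\phi_\Lambda(\rho x)=\phi_\Lambda(x)/\rho$ for all $\rho>0$.
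\end{enumerate}

Larger weights mean smaller attachment rates, hence smaller degrees, hence smaller weights. In Section~\ref{sec:sa}, we make this feedback quantitative. It yields
\[
F(\du)\le\dl\le\du\le F(\dl)\,,
\]
where $\dl$ and $\du$ are the best asymptotic lower and upper bounds on $D_n/n$, and $F$ is an explicit non-increasing map on a cone of $\R^2$. In Section~\ref{sec:fixed}, we show that these inequalities force $\dl=\du$ when $\gamma\le\frac12$. Theorem~\ref{th:main} follows in Section~\ref{sec:convergence}. Section~\ref{sec:model1} proves Theorem~\ref{th:model1} and is not needed for Theorem~\ref{th:main}.

We use the following notation throughout. Set $\delta_1=1$ and $\delta_k=k^\gamma-(k-1)^\gamma$ for $k\ge2$. This sequence is non-increasing, and it tends to $0$ if $\gamma<1$. We write
\begin{equation}\label{eq:M}
M(a):=\E[Z_a^\gamma]=\sum_{k\ge1}\delta_k\,t_a(k)\,.
\end{equation}
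Finally, since $\mu_a(k)=t_a(k)-t_a(k+1)$, definition~\eqref{eq:tails} gives
\begin{equation}\label{eq:balance}
t_a(k+1)=ak^\gamma\mu_a(k)\qquad\text{and}\qquad t_a(k)=(1+ak^\gamma)\,\mu_a(k)\,.
\end{equation}

\section{Stochastic approximation}\label{sec:sa}

We call $\E[Y_{n+1}-Y_n\mid\cF_n]$ the \emph{drift} of an adapted process $(Y_n)$.

\begin{lemma}\label{lem:drift}
Let $(Y_n)_{n\ge0}$ be an adapted process whose increments are bounded by a constant $c$, and let $g_n$ be its drift. If $g_n^+\ind_{\{Y_n>0\}}\to0$ almost surely, then $\limsup_n Y_n/n\le0$ almost surely.
\end{lemma}

\begin{proof}
The martingale $S_n=Y_n-Y_0-\sum_{j<n}g_j$ has bounded increments. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, $S_n=o(n)$ almost surely. Suppose that $Y_n>0$, and let $i$ be the smallest index such that $Y_i,\dots,Y_n$ are all positive. Then $Y_i\le|Y_0|+c$, so that
\[
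Y_n=Y_i+\sum_{j=i}^{n-1}g_j+S_n-S_i\le|Y_0|+c+\sum_{j<n}g_j^+\ind_{\{Y_j>0\}}+2\max_{j\le n}|S_j|\,.
\]
The right-hand side is $o(n)$ almost surely.
\end{proof}

Let $T_n(k,\Lambda)$ be the number of nodes of type $\Lambda$ in $G_n$ with degree \emph{at least} $k$. The next lemma turns bounds on the attachment rate into bounds on these tails and on the weight.

\begin{lemma}\label{lem:compare}
Assume that $\gamma<1$ and $p_\Lambda>0$. Let $0\le a\le b<\infty$ be constants such that, almost surely, all limit points of $n\phi_\Lambda(D_n)$ lie in $[a,b]$. Then, almost surely, for all $k\ge1$,
\begin{equation}\label{eq:tail-bounds}
p_\Lambda t_a(k)\le\liminf_{n\to\infty}\frac{T_n(k,\Lambda)}{n}\le\limsup_{n\to\infty}\frac{T_n(k,\Lambda)}{n}\le p_\Lambda t_b(k)\,,
\end{equation}
and
\begin{equation}\label{eq:weight-bounds}
p_\Lambda M(a)\le\liminf_{n\to\infty}\frac{D_n(\Lambda)}{n}\le\limsup_{n\to\infty}\frac{D_n(\Lambda)}{n}\le p_\Lambda M(b)\,.
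\end{equation}
\end{lemma}

\begin{proof}
Write $T_n(k)=T_n(k,\Lambda)$. For $k=1$, \eqref{eq:tail-bounds} is the law of large numbers for the types. Assume that it holds for some $k\ge1$, and set $X_n=T_n(k+1)$. This count increases by one when a node of type $\Lambda$ and degree $k$ is chosen, and is otherwise unchanged. As soon as type $\Lambda$ is present, its drift is therefore
\[
c_n\,\frac{T_n(k)-X_n}{n}\,,\qquad\text{where } c_n:=k^\gamma\,n\phi_\Lambda(D_n)\,.
\]
Let $x=p_\Lambda t_b(k+1)$. When $X_n>xn$, this drift is at most
\[
c_n\left(\frac{T_n(k)}{n}-x\right)\le bk^\gamma\bigl(p_\Lambda t_b(k)-x\bigr)+o(1)=x+o(1)\,,
\]
by the induction hypothesis and~\eqref{eq:balance}. Lemma~\ref{lem:drift}, applied to $X_n-xn$, gives the upper bound for $k+1$. Now let $y=p_\Lambda t_a(k+1)$. When $X_n<yn$, the drift is at least
\[
c_n\left(\frac{T_n(k)}{n}-y\right)\ge ak^\gamma\bigl(p_\Lambda t_a(k)-y\bigr)-o(1)=y-o(1)\,.
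\]
Lemma~\ref{lem:drift}, applied to $yn-X_n$, gives the lower bound. This proves~\eqref{eq:tail-bounds}.

Next, $D_n(\Lambda)=\sum_k\delta_kT_n(k)$, and $\sum_kT_n(k)$ is at most the total degree $2n+O(1)$. Hence, for every $K$,
\[
0\le\frac{D_n(\Lambda)}{n}-\sum_{k\le K}\delta_k\frac{T_n(k)}{n}\le(2+o(1))\,\delta_{K+1}\,.
\]
Letting $n\to\infty$ and then $K\to\infty$, we obtain~\eqref{eq:weight-bounds} from~\eqref{eq:tail-bounds} and~\eqref{eq:M}.
\end{proof}

\section{Uniqueness of the fixed point}\label{sec:fixed}

In this section and the next, we assume that $\gamma\le\frac12$. The following lemma is where this assumption is needed.

\begin{lemma}\label{lem:scaling}
The function $M$ is finite and non-decreasing on $\R_+$, and $M(\rho a)<\rho M(a)$ for all $a\ge0$ and $\rho>1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tails}, $Z_a$ is stochastically non-decreasing in $a$, so $M$ is non-decreasing. Substituting the second identity of~\eqref{eq:balance} in~\eqref{eq:M} gives
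\[
M(a)=\E\bigl[\delta_{Z_a}+a\,Z_a^\gamma\,\delta_{Z_a}\bigr]\,.
\]
Like $(\delta_k)$, the sequence $(k^\gamma\delta_k)$ is non-increasing. This is clear for $\gamma=0$, and for $0<\gamma\le\frac12$ it follows from
\[
k^\gamma\delta_k=\gamma\,k^{2\gamma-1}\int_0^1\left(1-\frac sk\right)^{\gamma-1}\mathrm{d}s\,.
\]
Both sequences start at $1$, so $M(a)\le1+a$. Since $Z_{\rho a}$ stochastically dominates $Z_a$, we also get
\[
M(\rho a)\le\E\bigl[\delta_{Z_a}+\rho a\,Z_a^\gamma\,\delta_{Z_a}\bigr]=\rho M(a)-(\rho-1)\,\E[\delta_{Z_a}]\,.
\]
It remains to note that $\E[\delta_{Z_a}]\ge\mu_a(1)>0$.
\end{proof}

Let $\cC$ be the set of $x\in\R_+^2$ such that $x_\Lambda>0$ exactly when $p_\Lambda>0$, ordered coordinatewise. Define $F:\cC\to\cC$ by
\[
F_\Lambda(x)=p_\Lambda\,M(\phi_\Lambda(x))
\]
if $p_\Lambda>0$, and $F_\Lambda(x)=0$ otherwise. By (P), the map $F$ is non-increasing.

\begin{prop}\label{prop:fixed}
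If $x,y\in\cC$ satisfy $F(y)\le x\le y\le F(x)$, then $x=y$, and this point is the only fixed point of $F$.
\end{prop}

\begin{proof}
Let $\rho\ge1$ be the smallest number such that $y\le\rho x$, and pick $\Lambda$ with $p_\Lambda>0$ and $y_\Lambda=\rho x_\Lambda$. By (P), we have $\phi_\Lambda(x)=\rho\,\phi_\Lambda(\rho x)\le\rho\,\phi_\Lambda(y)$. If $\rho>1$, then Lemma~\ref{lem:scaling} gives
\[
y_\Lambda\le F_\Lambda(x)\le p_\Lambda M\bigl(\rho\,\phi_\Lambda(y)\bigr)<\rho\,F_\Lambda(y)\le\rho x_\Lambda=y_\Lambda\,,
\]
a contradiction. Thus $x=y=F(x)$. If $z$ and $z'$ are two fixed points, then their coordinatewise minimum and maximum satisfy the hypothesis, because $F$ is non-increasing. Hence $z=z'$.
\end{proof}

\section{Convergence in the two-community case}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each type $\Lambda$, let $\dl_\Lambda$ be the largest constant and $\du_\Lambda$ the smallest constant such that, almost surely,
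\[
\dl_\Lambda\le\liminf_{n\to\infty}\frac{D_n(\Lambda)}{n}\le\limsup_{n\to\infty}\frac{D_n(\Lambda)}{n}\le\du_\Lambda\,.
\]
The weight $D_n(\Lambda)$ lies between the number of nodes of type $\Lambda$ and the total degree, so $p_\Lambda\le\dl_\Lambda\le\du_\Lambda\le2$. If $p_\Lambda=0$, then there are at most $n_0$ nodes of type $\Lambda$, so $D_n(\Lambda)=O(n^\gamma)$ and $\du_\Lambda=0$. Thus $\dl$ and $\du$ belong to $\cC$.

Let $p_\Lambda>0$. By (P), we have $n\phi_\Lambda(D_n)=\phi_\Lambda(D_n/n)$, and almost surely all limit points of this sequence lie in $[\phi_\Lambda(\du),\phi_\Lambda(\dl)]$. Apply Lemma~\ref{lem:compare} with this interval. Since $\dl$ and $\du$ are the best constants, \eqref{eq:weight-bounds} gives
\[
F(\du)\le\dl\le\du\le F(\dl)\,.
\]
By Proposition~\ref{prop:fixed}, both $\dl$ and $\du$ are equal to the unique fixed point $d^\star$ of $F$, which does not depend on $G_0$.

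The interval is therefore the single point $a^\star_\Lambda:=\phi_\Lambda(d^\star)$, and~\eqref{eq:tail-bounds} yields
\[
\frac{m_n(k,\Lambda)}{n}=\frac{T_n(k,\Lambda)-T_n(k+1,\Lambda)}{n}\,\xrightarrow[n\to\infty]{\mathrm{a.s.}}\,p_\Lambda\,\mu_{a^\star_\Lambda}(k)\,.
\]
If $p_\Lambda=0$, the same limit holds trivially, say with $a^\star_\Lambda=0$. The probability measures $m_n/(n_0+n)$ thus converge pointwise to the probability measure $\mu^\star$, and~\eqref{eq:main} follows from Scheff\'e's lemma.
\end{proof}

\begin{remark}
In \model\ $1$, we have $a^\star_\Lambda=r_\Lambda/d^\star_\Lambda$, which recovers the expression of $\mu^\star$ in~\cite{BBC}, where $d^\star_\Lambda$ is denoted by $\alpha^\Lambda_{\eta^\star}$. The proof also applies unchanged to any finite number of communities, provided that (P) holds. On the other hand, Lemma~\ref{lem:scaling} is false for $\gamma>\frac12$: in that range $k^\gamma\delta_k\to\infty$, so $M(a)/a\to\infty$ as $a\to\infty$.
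\end{remark}

\section{Model 1: convergence for every exponent}\label{sec:model1}

We now consider \model\ $1$ with $\gamma\in[0,1]$. By Scheff\'e's lemma, it suffices to prove that $m_n(k,\Lambda)/n\to p_\Lambda\mu_{a^\star_\Lambda}(k)$ almost surely. This is trivial if $p_\Lambda=0$. If $r_\Lambda=0$, no node of type $\Lambda$ ever gains an edge, and the limit holds with $a^\star_\Lambda=0$. So we fix a type with $p_\Lambda,r_\Lambda>0$, and we drop $\Lambda$ from the notation $p_\Lambda$, $r_\Lambda$, $D_n(\Lambda)$ and $m_n(k,\Lambda)$.

The idea is to normalize the counts not by $n$, but by a linear statistic chosen so that the random factor $r/D_n$ is common to all the drifts.

\subsection{The normalization}

\begin{lemma}\label{lem:h}
There is a unique $a>0$ such that $\E[Z_a]=1+r/p$. For this value, the function $h(k):=\E[Z_a-k\mid Z_a\ge k]$ satisfies $h(1)=aM(a)=r/p$, and there is a constant $C$ such that, for all $k\ge1$,
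\begin{equation}\label{eq:h}
ak^\gamma\le h(k)\le Ck^\gamma\qquad\text{and}\qquad h(k+1)-h(k)=\frac{h(k)}{ak^\gamma}-1\,.
\end{equation}
\end{lemma}

\begin{proof}
For any $a>0$, summing $t_a(j+1)=aj^\gamma\mu_a(j)$ over $j\ge k$ gives
\begin{equation}\label{eq:h-moment}
h(k)=a\,\E[Z_a^\gamma\mid Z_a\ge k]\,.
\end{equation}
In particular, $\E[Z_a]-1=h(1)=aM(a)$.

If $\gamma<1$, then $t_a(k)\le\exp\bigl(-\sum_{j<k}(1+aj^\gamma)^{-1}\bigr)$ is summable in $k$ for every $a$. Hence $\E[Z_a]=\sum_kt_a(k)$ increases continuously and strictly from $1$ to $\infty$ as $a$ ranges over $\R_+$. If $\gamma=1$, then $t_a(k)$ is of order $k^{-1/a}$, so $\E[Z_a]$ is finite exactly when $a<1$, and the identity above shows that it then equals $1/(1-a)$. In both cases, the required $a$ exists and is unique, and $\lim_ka\delta_k<1$.

The lower bound in~\eqref{eq:h} is immediate from~\eqref{eq:h-moment}. By concavity, $j^\gamma\le k^\gamma+\delta_{k+1}(j-k)$ for $j\ge k$, so~\eqref{eq:h-moment} also gives $h(k)\le ak^\gamma+a\delta_{k+1}h(k)$. As $h(k)$ is finite and $\lim_ka\delta_k<1$, the upper bound follows. Finally, distinguishing between $Z_a=k$ and $Z_a>k$ gives $h(k)=\frac{ak^\gamma}{1+ak^\gamma}\,(1+h(k+1))$, which is the last identity.
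\end{proof}

With these choices of $a$ and $h$, set
\[
R_n:=\sum_{k\ge1}h(k)\,m_n(k)\,.
\]
By Lemma~\ref{lem:h}, we have $aD_n\le R_n\le CD_n$, the increments of $R_n$ are bounded, and its drift is
\begin{equation}\label{eq:drift-R}
p\,h(1)+\frac{r}{D_n}\sum_{k\ge1}k^\gamma m_n(k)\bigl(h(k+1)-h(k)\bigr)=r+\frac{r}{D_n}\left(\frac{R_n}{a}-D_n\right)=\frac{r}{D_n}\cdot\frac{R_n}{a}\,.
\end{equation}
The drift of $m_n(k)$ is
\begin{equation}\label{eq:drift-m}
\frac{r}{D_n}\bigl(I_n(k)-k^\gamma m_n(k)\bigr)\,,
\end{equation}
where $I_n(1)=pD_n/r$, and $I_n(k)=(k-1)^\gamma m_n(k-1)$ for $k\ge2$.

\subsection{Proof of Theorem~\ref{th:model1}}

Let $\ell\in[1/C,1/a]$ be the largest constant such that $\liminf_nD_n/R_n\ge\ell$ almost surely, and set $x_k=\ell\,\mu_a(k)/M(a)$. Note that $\sum_kk^\gamma x_k=\ell$. We first show by induction on $k$ that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{m_n(k)}{R_n}\ge x_k\qquad\text{a.s.}
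\end{equation}
By~\eqref{eq:balance} and $aM(a)=r/p$, the quantity $(1/a+k^\gamma)x_k$ equals $p\ell/r$ for $k=1$, and $(k-1)^\gamma x_{k-1}$ for $k\ge2$. Using the definition of $\ell$ in the first case and the induction hypothesis in the second, we get
\[
\liminf_{n\to\infty}\frac{I_n(k)}{R_n}\ge\left(\frac1a+k^\gamma\right)x_k\qquad\text{a.s.}
\]
Let $Y_n=x_kR_n-m_n(k)$. When $Y_n>0$, \eqref{eq:drift-R} and~\eqref{eq:drift-m} show that its drift is at most
\[
\frac{rR_n}{D_n}\left(\left(\frac1a+k^\gamma\right)x_k-\frac{I_n(k)}{R_n}\right)\le o(1)\,.
\]
Lemma~\ref{lem:drift} gives $Y_n\le o(n)$. Since $R_n\ge aD_n\ge(ap+o(1))\,n$, this proves~\eqref{eq:lower}.

We now check that these lower bounds account for all the mass. As $Ck^\gamma-h(k)\ge0$, Fatou's lemma and~\eqref{eq:lower} give, almost surely,
\[
C\liminf_{n\to\infty}\frac{D_n}{R_n}-1=\liminf_{n\to\infty}\sum_{k\ge1}\bigl(Ck^\gamma-h(k)\bigr)\frac{m_n(k)}{R_n}\ge C\ell-\sum_{k\ge1}h(k)x_k\,.
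\]
The maximality of $\ell$ then forces $\sum_kh(k)x_k\ge1$. On the other hand, $\sum_kh(k)m_n(k)/R_n=1$. Writing $|z|=2z^+-z$, we deduce that
\[
\sum_{k\ge1}h(k)\left|x_k-\frac{m_n(k)}{R_n}\right|\le2\sum_{k\ge1}h(k)\left(x_k-\frac{m_n(k)}{R_n}\right)^+\xrightarrow[n\to\infty]{\mathrm{a.s.}}0\,,
\]
by~\eqref{eq:lower} and dominated convergence. Since $h\ge a$, the sequence $(m_n(k)/R_n)_{k\ge1}$ converges in $\ell^1(\N^*)$ to a positive multiple of $\mu_a$. Dividing by the total mass, we obtain $m_n(k)/\sum_jm_n(j)\to\mu_a(k)$. Finally, $\sum_jm_n(j)\sim pn$, so $m_n(k)/n\to p\,\mu_a(k)$ almost surely. \qed

\end{document}
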